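\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}
\usepackage{hyperref}

\let\le\leqslant
\let\ge\geqslant
\let\phi\varphi
\let\epsilon\varepsilon
\let\onto\twoheadrightarrow

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\GL}{GL}
\newcommand{\BE}{\mathbb{E}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\ugamma}{{\underline{\gamma}}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cons}[Thm]{Construction}
\newtheorem{Ex}[Thm]{Example}
\makeatletter
\let\c@equation\c@Thm
\renewcommand{\theequation}{\theThm}
\makeatother

\newcommand{\qed}{\hspace*{\fill}$\square$\par\medskip}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\qed}
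\newenvironment{Proofof}[1]{\noindent{\bf Proof of #1.}\ }{\qed}

\begin{document}

\title{A Random Group Model for Unramified Galois Groups\\ with Roots of Unity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K/k$ be a Galois extension of global fields with group~$\Gamma$. The Galois group of the maximal unramified extension of $K$ of degree prime to $|\Gamma|$ carries an action of~$\Gamma$, and the roots of unity in $k$ endow it with a class in its third homology. Sawin and Wood have predicted how these data are distributed as $K$ varies. Their measure is defined through its moments, and it has been an open problem to obtain it from random relations.

We solve this problem for every finite group $\Gamma$ and for all primes not dividing $|\Gamma|$ at once, whenever $k$ has characteristic different from~$2$. The relations say that a Haar random automorphism of prescribed degree of a profinite orbifold group acts trivially, and the homology class comes from the mapping torus. We prove that the resulting measures converge to that of Sawin and Wood as the number of generators grows. We also prove a conjecture of Liu on the convergence of her model for $\ell$-class towers of quadratic extensions.
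\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{Intro}

Consider a finite group $\Gamma$ and a Galois extension $K/k$ of global fields with group~$\Gamma$. Let $X_K$ be the Galois group over $K$ of the maximal unramified extension that is split at infinity and has degree prime to~$|\Gamma|$. By the Schur-Zassenhaus theorem $\Gamma$ acts on~$X_K$. The non-abelian version of the heuristic of Cohen and Lenstra \cite{CL} asks how $X_K$ is distributed when $k$ and $\Gamma$ are fixed and $K$ varies.

Away from the primes dividing the number of roots of unity in~$k$, the expected answer comes from dividing a free group by independent Haar random relations and letting the number of generators tend to infinity. Such models are due to Boston-Bush-Hajir \cite{BBH} for class towers of quadratic fields and to Liu-Wood-Zureick-Brown \cite{LWZB} for general~$\Gamma$; see also Willyard~\cite{Willyard}. At the remaining primes independent relations give the wrong answer.

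\medskip
A prediction that includes these primes was recently found by Sawin and Wood~\cite{SW}. If $k$ contains exactly $n$ roots of unity of order prime to~$|\Gamma|$, Artin-Verdier duality provides a class in $H_3(X_K,\BZ/n)^\Gamma$, which they call an \emph{orientation}. They calculate the moments of the oriented group $X_K$ over function fields, and they use their solution of the moment problem \cite{SWMoment} to produce a measure $\nu_{\Gamma,n,\ugamma}$ from these. Here the tuple $\ugamma$ of elements of $\Gamma$ records the behavior at the infinite places. They point out in \cite[\S1]{SW} that it is unclear how to find random relations which model the Galois group in this situation.

One candidate had been proposed earlier by Liu \cite{Liu}, for the maximal pro-$\ell$ quotient of $X_K$ when $\ell$ is odd and $|\Gamma|=2$. She replaces the Frobenius of a curve over $\BF_q$ by a random automorphism of a Demu\v{s}kin group and computes the moments of the resulting group, refined by a class in~$H_2$. In \cite[\S\S1.1--1.2]{Liu} she conjectures that these random groups converge to a probability measure with the expected moments, and she raises the problem of treating other groups $\Gamma$ and all primes together.

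\medskip
In this article we construct a model for the measure of Sawin and Wood, including the orientation. Our only assumption beyond theirs is that $n\cdot|\Gamma|$ is even, which is automatic unless $k$ has characteristic~$2$.

We start from a $\Gamma$-covering of the sphere whose number of branch points is proportional to a parameter~$m$. A suitable completion of its orbifold fundamental group has the form $\Delta_m=\Pi_m\rtimes\Gamma$, and an automorphism of $\Delta_m$ has a \emph{degree}, which is a unit in $R:=\prod_{\ell\nmid|\Gamma|}\BZ_\ell$. We fix a unit $q$ with $(q-1)R=nR$ and pick a Haar random automorphism $\alpha$ of degree $q$ that induces the identity on~$\Gamma$. In the basic case $\ugamma=(1)$ our random group $X_m$ is given by
$$X_m\rtimes\Gamma\ =\ \Delta_m\big/\bigl\langle\!\bigl\langle\, x^{-1}\alpha(x)\bigm| x\in\Delta_m\bigr\rangle\!\bigr\rangle,$$
and it is oriented by the fundamental class modulo $n$ of the mapping torus of~$\alpha$. General tuples $\ugamma$ require only a small modification (see Construction~\ref{Model}).

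In Theorem \ref{MomentThm} we show that for every finite oriented $\Gamma$-group~$H$, the expected number of surjections $X_m\onto H$ is equal to the value prescribed by Sawin and Wood once $m$ is large. Our main result, Theorem \ref{MainThm}, states that
$$\lim_{m\to\infty}\ (\hbox{law of }X_m)\ =\ \nu_{\Gamma,n,\ugamma}.$$
In particular no mass is lost in the limit, and the explicit formulas of \cite{SW} give the limiting probabilities of the model. In Theorem \ref{LiuThm} we prove Liu's conjecture for her original random groups and identify their limit.

\medskip
The idea of treating Frobenius as a random automorphism goes back to Friedman and Washington \cite{FW}, and for abelian groups with roots of unity it was worked out by Lipnowski-Sawin-Tsimerman~\cite{LST}. Non-abelian versions occur in Boston-Ellenberg \cite{BE}, in Wood \cite[Thm.\,3.19]{WoodICM}, and in~\cite{Liu}. As in these works and in Dunfield-Thurston \cite{DT}, computing a moment amounts to counting orbits on a set of surjections. We obtain these orbits from the theorem of Conway and Parker, whose lifting invariant was related to $H_2$ in this context in \cite{LWZB} and~\cite{Liu}.

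Two further ingredients are needed. One is the existence of automorphisms of every degree. The other is the equidistribution of the orientation, which requires that every class in $H_3$ comes from an automorphism fixing a given surjection. Its arithmetic counterpart is the equidistribution of the Artin-Verdier class proved in~\cite{SW}. We give a group theoretic proof, which reduces the assertion about $H_3$ to one about $H_2$ of a fiber product.

\medskip
Section \ref{OGG} recalls the measure of Sawin and Wood and gives a criterion for convergence. Sections \ref{Orb} through \ref{Surj} deal with the groups~$\Delta_m$, their automorphisms, and their finite quotients. The class of a mapping torus is defined in Section~\ref{Torus}, and its values are determined in Section~\ref{Stab}. Section \ref{Meas} contains the model and the main theorem, and Section \ref{Quad} the application to Liu's conjecture.

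%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Oriented $\Gamma$-groups}
\label{OGG}

We fix a non-trivial finite group $\Gamma$ and an integer $n\ge1$ prime to~$|\Gamma|$, and we put $R:=\prod_{\ell\nmid|\Gamma|}\BZ_\ell$. For profinite groups we only use closed subgroups, continuous homomorphisms, and continuous homology and cohomology. By a \emph{$\Gamma$-group} we mean a profinite group $X$ of order prime to $|\Gamma|$ with an action of~$\Gamma$. For $\Lambda=R$ or $\BZ/n$ the inclusion of $X$ induces an isomorphism
$$H_k(X,\Lambda)^\Gamma\ \cong\ H_k(X\rtimes\Gamma,\Lambda),$$
by which we identify the two sides.

By the Schur-Zassenhaus theorem \cite[Thm.\,2.3.15]{RZ}, a normal subgroup whose order is prime to its index has a complement, and all complements are conjugate. We often use it in the following form.

\begin{Prop}\label{SZ}
\begin{enumerate}
\item[(a)] Let $N$ be a normal subgroup of order prime to $|\Gamma|$ of a profinite group. Then any two elements of order dividing $|\Gamma|$ in the same coset of $N$ are conjugate under~$N$.
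\item[(b)] A surjection of $\Gamma$-groups $X\onto H$ induces a surjection of fixed groups $X^\gamma\onto H^\gamma$ for every $\gamma\in\Gamma$.
\end{enumerate}
\end{Prop}

\begin{Proof}
In (a) both elements generate complements of $N$ in the same group. For (b) let $N$ be the kernel and lift an element of $H^\gamma$ to $x\in X$. By (a) we have $x\gamma x^{-1}=y\gamma y^{-1}$ in $X\rtimes\Gamma$ for some $y\in N$, and then $y^{-1}x$ is a lift in~$X^\gamma$.
\end{Proof}

A finite $\Gamma$-group $H$ is called \emph{admissible} if it is generated by the elements $h\gamma h^{-1}\gamma^{-1}$ for $h\in H$ and $\gamma\in\Gamma$. Equivalently $G:=H\rtimes\Gamma$ is generated by the conjugates of~$\Gamma$. In that case we also call $G$ admissible, and we have $H_1(G,R)=0$.

\medskip
The following notions are taken from \cite[\S1.1]{SW}. An \emph{orientation} of a $\Gamma$-group $X$ is a class $s_X\in H_3(X,\BZ/n)^\Gamma$. For oriented $\Gamma$-groups, $\Sur(X,H)$ denotes the set of equivariant surjections that send $s_X$ to~$s_H$. A profinite group is \emph{small} if it has only finitely many open subgroups of each index. A \emph{level} $\CL$ is a class of finite $\Gamma$-groups obtained from finitely many of them by repeatedly taking quotients and finite subdirect products. A small oriented $\Gamma$-group $X$ has a largest quotient $X^\CL$ in~$\CL$, which inherits an orientation. The set $\CP$ of isomorphism classes of small oriented $\Gamma$-groups carries the topology generated by the subsets $\{X\mid X^\CL\cong F\}$, and the associated Borel $\sigma$-algebra.

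Fix a non-empty tuple $\ugamma=(\gamma_0,\ldots,\gamma_u)$ of elements of~$\Gamma$. For a finite oriented $\Gamma$-group $H$ put
\begin{equation}\label{bH}
b_H\ :=\ \frac{|H^\Gamma|}{\prod_{i=0}^u|H^{\gamma_i}|}\cdot\frac{|H^2(H\rtimes\Gamma,\BZ/n)|}{|H^3(H\rtimes\Gamma,\BZ/n)|}
\end{equation}
if $H$ is admissible, and $b_H:=0$ otherwise.

\begin{Thm}[Sawin-Wood]\label{SWThm}
Assume that for every prime $\ell\mid n$ and every non-zero finite $\BF_\ell[\Gamma]$-module, some $\gamma_i$ fixes a non-zero vector. Then there is a unique probability measure $\nu_{\Gamma,n,\ugamma}$ on $\CP$ such that $\int|\Sur(X,H)|\,d\nu_{\Gamma,n,\ugamma}=b_H$ for all finite oriented $\Gamma$-groups~$H$.
\end{Thm}

This is \cite[Thm.\,1.8]{SW}, in the form recalled in \cite[\S1]{ShZ}. The assumption holds if $n=1$ or some $\gamma_i$ is trivial, which covers all tuples arising from number fields.

\medskip
To pass from moments to measures we use the usual compactness argument from the method of moments. For a small oriented $\Gamma$-group $X$ let $X^{[k]}$ be the quotient by the intersection of all $\Gamma$-invariant open normal subgroups of index $\le k$. This is a finite oriented $\Gamma$-group, and $(X^{[k']})^{[k]}=X^{[k]}$ for $k'\ge k$.

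\begin{Lem}\label{Basis}
For any $\CL$ and $F$ there exists $k$ such that the condition $X^\CL\cong F$ depends only on~$X^{[k]}$. The sets $\{X\mid X^{[k]}\cong Q\}$ form a basis of the topology of~$\CP$.
\end{Lem}

\begin{Proof}
Let $b$ bound the orders of the groups that generate~$\CL$. The property that all $\Gamma$-chief factors have order $\le b$ passes to quotients and subdirect products, so it holds throughout~$\CL$. Put $k:=b\,|F|$. If $|X^\CL|\le k$, then $X^\CL=(X^{[k]})^\CL$. Otherwise $X^\CL$ has a $\Gamma$-quotient whose order is $>|F|$ and $\le k$, and then neither $X^\CL$ nor $(X^{[k]})^\CL$ is isomorphic to~$F$. Conversely $X^{[k]}$ is determined by~$X^\CL$ for the level generated by all $\Gamma$-groups of order~$\le k$.
\end{Proof}

\begin{Prop}\label{Conv}
Let $X_m$ be random elements of $\CP$ such that $\BE|\Sur(X_m,H)|$ tends to a finite limit for every~$H$. Assume that these limits are the moments of a unique probability measure $\nu$ on~$\CP$. Then the laws of $X_m$ converge weakly to~$\nu$, and $\Prob(X_m^\CL\cong F)$ tends to $\nu(\{X\mid X^\CL\cong F\})$ for all $\CL$ and~$F$.
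\end{Prop}

\begin{Proof}
A finite $\Gamma$-group has only finitely many orientations. Hence the expected number of all equivariant surjections from $X_m$ onto a fixed finite $\Gamma$-group is bounded for large~$m$. The same follows for the expected number of $\Gamma$-invariant open normal subgroups of index $\le k$, and hence for $\BE\log|X_m^{[k]}|$. So the laws of $X_m^{[k]}$ are tight for each~$k$, and any subsequence has a further subsequence along which they converge for all~$k$.

By Kolmogorov's extension theorem the limits are the laws of a random sequence $(Q_k)$ with $Q_{k+1}^{[k]}\cong Q_k$. Its inverse limit $X$ satisfies $X^{[k]}\cong Q_k$ and is a random element of $\CP$ by Lemma~\ref{Basis}. The number $|\Sur(X_m,H)|$ depends only on $X_m^{[k]}$ for $k=|H|$. Its square is at most the total number of equivariant surjections from $X_m$ onto $\Gamma$-invariant subgroups of $H\times H$, and therefore has bounded expectation. By uniform integrability $X$ has the same moments as~$\nu$, so its law is~$\nu$.

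It follows that $\Prob(X_m^{[k]}\cong Q)$ converges to the corresponding value of $\nu$ along the full sequence. By Lemma \ref{Basis} this gives the second assertion. It also gives the first by Fatou's lemma, because any two of the basic sets in Lemma \ref{Basis} are nested or disjoint, so that every open set is a countable disjoint union of them.
\end{Proof}

In Section \ref{Quad} we also consider \emph{marked} $\Gamma$-groups, which carry a class in $H_2(X,R)^\Gamma$ in place of an orientation. Lemma \ref{Basis} and Proposition \ref{Conv} hold for these with identical proofs.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Orbifold groups}
\label{Orb}

Let $\rho_1,\ldots,\rho_r$ be the non-trivial elements of~$\Gamma$. For an integer $m\ge3$ put $t:=2rm$, and let $(\bar c_1,\ldots,\bar c_t)$ be the concatenation of $m$ copies of the \emph{block}
$$(\rho_1,\rho_1^{-1},\ldots,\rho_r,\rho_r^{-1}).$$
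Let $e_j$ be the order of~$\bar c_j$. The discrete group
$$\bigl\langle\, c_1,\ldots,c_t\bigm| c_1^{e_1}=\ldots=c_t^{e_t}=c_1\cdots c_t=1\,\bigr\rangle$$
maps onto $\Gamma$ by $c_j\mapsto\bar c_j$. The kernel $\pi$ is the fundamental group of the associated branched $\Gamma$-covering of the sphere. This is a closed oriented surface, whose genus is $\ge2$ because $t\ge6$.

We let $\Delta=\Delta_m$ be the completion of this discrete group with respect to those normal subgroups which lie in $\pi$ with finite index prime to~$|\Gamma|$. The closure $\Pi=\Pi_m$ of $\pi$ is the pro-prime-to-$|\Gamma|$ completion of~$\pi$. We choose a complement and write $\Delta=\Pi\rtimes\Gamma$.

In a central extension by a finite abelian group $A$ of order prime to~$|\Gamma|$, every element $g$ of order dividing $|\Gamma|$ has a unique lift $\tilde g$ of the same order. We call it the \emph{normalized lift}. Its formation commutes with conjugation.

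\begin{Prop}\label{Coh}
For any such $A$ we have $H^3(\Delta,A)=0$. The map $H^2(\Delta,A)\to A$ which sends a central extension to the product $\tilde c_1\cdots\tilde c_t$ is an isomorphism, functorially in~$A$.
\end{Prop}

\begin{Proof}
On a closed oriented surface of positive genus, every cohomology class of positive degree with coefficients in $A$ dies on a finite abelian covering of degree prime to~$|\Gamma|$. By the standard argument of \cite[Ch.\,I, \S2.6, Exercises]{Serre} this implies that $H^k(\Pi,A)\cong H^k(\pi,A)$ for all~$k$. We have $H^k(\Delta,A)=H^k(\Pi,A)^\Gamma$, and $\Gamma$ preserves the orientation of the surface. Thus $H^3(\Delta,A)=0$ and $|H^2(\Delta,A)|=|A|$.

The map in question is functorial and respects the Baer sum. If $\tilde c_1\cdots\tilde c_t=1$, then $c_j\mapsto\tilde c_j$ defines a splitting. So the map is injective and therefore bijective.
\end{Proof}

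By Pontryagin duality it follows that $H_3(\Delta,R)=0$ and that $H_2(\Delta,R)$ is free of rank $1$ over~$R$. It has a unique generator $[\Delta]$ such that
\begin{equation}\label{Fund}
\langle\theta,[\Delta]\rangle\ =\ \tilde c_1\cdots\tilde c_t
\end{equation}
for all $A$ as above and all $\theta\in H^2(\Delta,A)$.

\medskip
Now let $H$ be a finite $\Gamma$-group and put $G:=H\rtimes\Gamma$. A homomorphism $\phi\colon\Delta\to G$ is said to be \emph{over~$\Gamma$} if it commutes with the projections to~$\Gamma$. We call $\phi_*[\Delta]\in H_2(G,R)$ its \emph{class}. For $\delta\in H_2(G,R)$ we put
$$S_m(G,\delta)\ :=\ \{\,\hbox{surjections $\Delta_m\onto G$ over $\Gamma$ of class $\delta$}\,\}.$$
By Proposition \ref{SZ} (a) each $c_j$ is conjugate to~$\bar c_j$, so these finite sets are empty unless $G$ is admissible.

The group $A:=H_2(G,R)$ is the prime-to-$|\Gamma|$ part of $H_2(G,\BZ)$. By the universal coefficient theorem we can choose a central extension
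\begin{equation}\label{Cover}
1\longrightarrow A\longrightarrow\tilde G=\tilde H\rtimes\Gamma\longrightarrow G\longrightarrow1
\end{equation}
whose class induces the projection $H_2(G,\BZ)\onto A$. The five term exact sequence shows that $A\subset[\tilde G,\tilde G]$. From \eqref{Fund} and Proposition \ref{SZ} (a) we obtain:

\begin{Prop}\label{Tuples}
Taking normalized lifts of the elements $\phi(c_j)$ gives a bijection from the set of homomorphisms $\phi\colon\Delta\to G$ over $\Gamma$ of class $\delta$ to the set of tuples $(g_1,\ldots,g_t)$ in $\tilde G$ such that each $g_j$ is conjugate to $\bar c_j$ under $\tilde H$ and $g_1\cdots g_t=\delta$.
\end{Prop}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Automorphisms of orbifold groups}
\label{Auts}

As $\Delta$ is finitely generated, its automorphisms over $\Gamma$ form a profinite group~$\CA$. The \emph{degree} of $\alpha\in\CA$ is the unit $q\in R^\times$ with $\alpha_*[\Delta]=q[\Delta]$. This defines a continuous homomorphism $\CA\to R^\times$, whose fiber over $q$ we denote by~$\CA_q$. Conjugation by any element of $\Pi$ lies in~$\CA_1$.

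\begin{Lem}\label{PowerCount}
For all $G$ and $\delta$ as above and all $q\in R^\times$ we have $|S_m(G,q\delta)|=|S_m(G,\delta)|$.
\end{Lem}

\begin{Proof}
For a finite group $E$ and an integer $k$ prime to~$|E|$, let $\Psi_k$ be the linear extension to $\BZ[E]$ of the map $g\mapsto g^k$. On the center of $\BZ[E]$ this is a ring automorphism. Indeed, every central character $\omega$ of $E$ satisfies $\omega\circ\Psi_k=\sigma_k\circ\omega$, where $\sigma_k$ is the field automorphism that raises the $|E|$-th roots of unity to the $k$-th power.

Choose $k$ with $k\equiv1$ modulo $|\Gamma|$ and $k\equiv q$ modulo~$|\tilde H|$. For $\rho\in\Gamma$ let $K_\rho\in\BZ[\tilde G]$ be the sum of all distinct $\tilde H$-conjugates of~$\rho$. Then $K_\rho$ and $K_{\rho^{-1}}$ are central in $\BZ[\tilde H\rtimes\langle\rho\rangle]$ and fixed by~$\Psi_k$. Thus $K_\rho K_{\rho^{-1}}$ is fixed by~$\Psi_k$, and it lies in the center of $\BZ[\tilde H]$. The same is then true of
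$$Z\ :=\ \bigl(K_{\rho_1}K_{\rho_1^{-1}}\cdots K_{\rho_r}K_{\rho_r^{-1}}\bigr)^m.$$
By Proposition \ref{Tuples} the coefficient of $\delta$ in $Z$ is the number of all homomorphisms $\Delta\to G$ over $\Gamma$ of class~$\delta$. This number is therefore the same for $\delta$ and~$q\delta$.

On the other hand it is the sum of $|S_m(G_1,\delta_1)|$ over all subgroups $G_1$ of $G$ that surject to $\Gamma$ and all $\delta_1\in H_2(G_1,R)$ that map to~$\delta$. The lemma follows by induction on~$|G|$.
\end{Proof}

\begin{Prop}\label{DegreeOnto}
For every $q\in R^\times$ the set $\CA_q$ is non-empty.
\end{Prop}

\begin{Proof}
For an open normal subgroup $N$ of $\Delta$ contained in~$\Pi$, let $\delta_N$ be the class of the projection $\Delta\onto\Delta/N$. By Lemma \ref{PowerCount} the finite sets $S_m(\Delta/N,q\delta_N)$ are non-empty, and hence so is their inverse limit. An element of it is a surjective endomorphism $\alpha$ of $\Delta$ over $\Gamma$ with $\alpha_*[\Delta]=q[\Delta]$. Since $\Delta$ is finitely generated, $\alpha$ is also injective.
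\end{Proof}

To take the first entry of $\ugamma$ into account we put
$$\CA_q^0\ :=\ \{\alpha\in\CA_q\mid\alpha(\gamma_0)=\gamma_0\}.$$
By Proposition \ref{SZ} (a), any element of $\CA_q$ can be moved into $\CA^0_q$ by composing it with conjugation by an element of~$\Pi$. Thus $\CA_q^0$ is a non-empty coset of the profinite group~$\CA_1^0$. It therefore carries a unique $\CA_1^0$-invariant probability measure, to which we refer as its Haar measure.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Surjections}
\label{Surj}

In this section $G=H\rtimes\Gamma$ is admissible. We show that for large $m$ each set $S_m(G,\delta)$ is a single orbit of~$\CA_1$.

\begin{Prop}\label{Realize}
For all sufficiently large $m$ and all $\delta\in H_2(G,R)$ the set $S_m(G,\delta)$ is non-empty.
\end{Prop}

\begin{Proof}
The subgroup $L$ of $\tilde G$ generated by the conjugates of $\Gamma$ satisfies $LA=\tilde G$. Hence it contains $[\tilde G,\tilde G]\supset A$, and so $\tilde G$ is admissible.

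Assume that $m\ge2|\tilde H|$. We construct a tuple as in Proposition \ref{Tuples} by modifying the $m$ blocks of $(\bar c_1,\ldots,\bar c_t)$. For each $h\in\tilde H$ we conjugate one whole block by~$h$. These blocks still have product~$1$, and together they generate~$\tilde G$. Next we write $\delta\in\tilde H$ as a product of at most $|\tilde H|$ elements of the form $h\rho_ih^{-1}\rho_i^{-1}$. Each of these is the product of a block in which the first member of the pair $(\rho_i,\rho_i^{-1})$ has been replaced by $h\rho_ih^{-1}$. We leave the remaining blocks unchanged. The resulting tuple generates $\tilde G$ and has product~$\delta$.
\end{Proof}

Let $C$ be the set of all conjugates in $G$ of $\rho_1,\ldots,\rho_r$. Let $U$ be the discrete group with generators $[g]$ for $g\in C$ and relations $[g][g'][g]^{-1}=[gg'g^{-1}]$. The braid group on $t$ strands acts on $C^t$ through the moves $(\ldots,g,g',\ldots)\mapsto(\ldots,gg'g^{-1},g,\ldots)$. We need the following theorem of Conway and Parker (see \cite[Appendix]{FV}), in the version due to Ellenberg-Venkatesh-Westerland that is proved in Wood \cite[Thm.\,3.1]{WoodLift}.

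\begin{Thm}\label{CP}
There is an integer $M$ depending only on $G$ and $C$ with the following property. Consider two tuples in $C^t$, each of which generates $G$ and has at least $M$ entries in every conjugacy class in~$C$. If the product $[g_1]\cdots[g_t]\in U$ is the same for both, they lie in the same orbit of the braid group.
\end{Thm}

\begin{Prop}\label{Trans}
For all sufficiently large~$m$, all~$\delta$, and all $\phi,\psi\in S_m(G,\delta)$, there exists $\alpha\in\CA_1$ with $\psi\circ\alpha=\phi$.
\end{Prop}

\begin{Proof}
The kernel $Z$ of $U\onto G$ is central and finitely generated. It contains the elements $v:=[\phi(c_1)]\cdots[\phi(c_t)]$ and $w:=[\psi(c_1)]\cdots[\psi(c_t)]$. We claim that these are equal.

Let $U_H$ be the inverse image of $H$ in~$U$. By Schur's theorem $[U_H,U_H]$ is finite of order dividing a power of~$|H|$. Modulo this subgroup we have $[x,y]^{|H|}\equiv[x^{|H|},y]=1$ for all $x\in U_H$ and $y\in U$. Hence every element of $[U_H,U]$ has finite order prime to~$|\Gamma|$. As $\phi(c_j)$ and $\psi(c_j)$ are conjugate under~$H$, the element $vw^{-1}$ lies in $[U_H,U]$. To prove the claim it thus suffices to show that $vw^{-1}$ dies in $Z/Z^a$ for every $a$ prime to~$|\Gamma|$.

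Let $\theta\in H^2(G,Z/Z^a)$ be the class of the extension $U/Z^a$. In this group $[g]$ differs from the normalized lift of $g$ by a central factor that depends only on the conjugacy class of~$g$. By \eqref{Fund} the image of $vw^{-1}$ is therefore $\langle\theta,\phi_*[\Delta]-\psi_*[\Delta]\rangle=0$, as claimed.

For $m\ge M$, Theorem \ref{CP} now provides a braid that takes $(\psi(c_j))_j$ to $(\phi(c_j))_j$. Projecting to $\Gamma$ shows that it fixes $(\bar c_j)_j$. The associated automorphism of the free group on $c_1,\ldots,c_t$ thus fixes $c_1\cdots c_t$, commutes with the map to~$\Gamma$, and sends each $c_j$ to a conjugate of some $c_{j'}$ with $e_{j'}=e_j$. So it induces an element $\alpha\in\CA$ with $\psi\circ\alpha=\phi$. Finally, the moves commute with taking normalized lifts and preserve the product of a tuple. By \eqref{Fund} this implies that $\alpha$ has degree~$1$.
\end{Proof}

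%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The class of a mapping torus}
\label{Torus}

For a profinite group $E$ let $C_k(E):=R[[E^k]]$ be the completed bar complex, which computes $H_k(E,R)$. Its reduction modulo $n$ computes $H_k(E,\BZ/n)$, and we have the exact Bockstein sequence
\begin{equation}\label{Bock}
0\longrightarrow H_3(E,R)/n\longrightarrow H_3(E,\BZ/n)\stackrel{B}{\longrightarrow}H_2(E,R)[n]\longrightarrow0.
\end{equation}

\begin{Cons}\label{sDef}\rm
Let $\Lambda$ be $R$ or~$\BZ/n$. Consider a homomorphism $\phi\colon\Delta\to E$ and an automorphism $\alpha\in\CA$ with $\phi\circ\alpha=\phi$, whose degree $q$ maps to $1$ in~$\Lambda$. Choose a cycle $z\in C_2(\Delta)$ representing $[\Delta]$ and a chain $y\in C_3(\Delta)$ with
$$\partial y\ =\ \alpha_*z-qz.$$
Then $\partial\phi_*y=(1-q)\phi_*z$ vanishes over~$\Lambda$, and we put
$$s(\alpha,\phi)\ :=\ [\phi_*y]\ \in\ H_3(E,\Lambda).$$
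This is independent of~$y$, because $H_3(\Delta,R)=0$. If $z$ is changed by $\partial w$, we can change $y$ by $\alpha_*w-qw$, whose image $(1-q)\phi_*w$ vanishes over~$\Lambda$. So the class is also independent of~$z$.
\end{Cons}

One should think of $y$ as the cylinder from which the mapping torus of $\alpha$ is glued. Clearly $s(\alpha,f\circ\phi)=f_*s(\alpha,\phi)$ for every homomorphism $f\colon E\to E'$, and in degree $1$ the class over $R$ reduces to the class over~$\BZ/n$.

\begin{Prop}\label{sProps}
In the situation of Construction \ref{sDef} we have:
\begin{enumerate}
\item[(a)] $s(\alpha\beta,\phi)=s(\alpha,\phi)+s(\beta,\phi)$ for all $\beta\in\CA_1$ with $\phi\circ\beta=\phi$.
\item[(b)] $s(\beta^{-1}\alpha\beta,\phi\circ\beta)=s(\alpha,\phi)$ for all $\beta\in\CA_1$.
\item[(c)] $s(\alpha,\phi)=0$ if $\alpha$ is conjugation by an element $x\in\Pi\cap\ker(\phi)$.
\item[(d)] $B(s(\alpha,\phi))=\frac{1-q}{n}\,\phi_*[\Delta]$ if $\Lambda=\BZ/n$.
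\item[(e)] $s(\alpha,\phi)$ depends continuously on~$\alpha$ for fixed $\phi$ and~$q$.
\end{enumerate}
\end{Prop}

\begin{Proof}
If $\partial y'=\beta_*z-z$, then $\partial(y+\alpha_*y')=(\alpha\beta)_*z-qz$, which gives~(a). For (b) we compute the left hand side with the cycle $\beta_*^{-1}z$ and the chain $\beta_*^{-1}y$. In (c) we can take for $y$ the image of $z$ under the standard homotopy between conjugation by $x$ and the identity. Every term of this homotopy has an entry~$x^{\pm1}$. So $\phi_*y$ is a cycle in the degenerate subcomplex, which is acyclic. Assertion (d) is the definition of the connecting homomorphism. For (e) fix~$z$. The possible pairs $(\alpha,y)$ form a compact space on which $[\phi_*y]$ is continuous, and the projection $(\alpha,y)\mapsto\alpha$ is a quotient map onto its image.
\end{Proof}

\begin{Lem}\label{Adjust}
Let $\phi,\psi\colon\Delta\to H\rtimes\Gamma$ be homomorphisms over $\Gamma$ with $\phi(\gamma_0)=\psi(\gamma_0)$, and let $\alpha\in\CA_1$ satisfy $\psi\circ\alpha=\phi$. Then there exists $\alpha'\in\CA_1^0$ with $\psi\circ\alpha'=\phi$, and in the case $\psi=\phi$ with $s(\alpha',\phi)=s(\alpha,\phi)$.
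\end{Lem}

\begin{Proof}
The elements $\alpha(\gamma_0)$ and $\gamma_0$ lie in the same coset of $\ker(\psi)\subset\Pi$. By Proposition \ref{SZ} (a) we obtain an element $\alpha'\in\CA_1^0$ by following $\alpha$ with conjugation by a suitable element of $\ker(\psi)$. The last assertion results from Proposition \ref{sProps} (a) and~(c).
\end{Proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Stabilizers}
\label{Stab}

In this section all homology has coefficients in~$R$. The following result is responsible for the equidistribution of the orientation.

\begin{Thm}\label{StabThm}
Let $G=H\rtimes\Gamma$ be admissible. Then for all sufficiently large $m$ and every surjection $\phi\colon\Delta_m\onto G$ over~$\Gamma$, the homomorphism
$$\{\alpha\in\CA_1^0\mid\phi\circ\alpha=\phi\}\longrightarrow H_3(G),\quad\alpha\mapsto s(\alpha,\phi)$$
is surjective.
\end{Thm}

We will obtain the required automorphisms by applying Proposition \ref{Trans} to two lifts of one surjection to a larger group. A pair of such lifts is a homomorphism to a fiber product, whose class can be prescribed by Proposition~\ref{Realize}. We begin with two homological lemmas.

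For a surjection of finite groups $f\colon E'\onto E''$ let $K(f)$ be the kernel of the surjective chain map $C_*(E')\to C_*(E'')$. It gives rise to an exact sequence
\begin{equation}\label{LES}
H_3(E')\stackrel{f_*}{\longrightarrow}H_3(E'')\stackrel{d}{\longrightarrow}H_2(K(f))\longrightarrow H_2(E').
\end{equation}
Let $P:=E'\times_{E''}E'$ be the fiber product with its two projections $p_1$ and~$p_2$. Then $p_{1*}-p_{2*}$ is a chain map $C_*(P)\to K(f)$, and we let $D\colon H_2(P)\to H_2(K(f))$ be the induced homomorphism.

\begin{Lem}\label{Fiber}
For any $\xi\in H_2(K(f))$ and $\delta'\in H_2(E')$ there exists $\eta\in H_2(P)$ with $D(\eta)=\xi$ and $p_{2*}\eta=\delta'$.
\end{Lem}

\begin{Proof}
Put $N:=\ker(f)$. The pair $(p_1,f)$ is a morphism from the extension $p_2\colon P\onto E'$ to the extension $f\colon E'\onto E''$ which identifies both kernels with~$N$. The relative Lyndon-Hochschild-Serre spectral sequence converges to $H_{i+j}(K(f))$, and its terms $E^2_{ij}$ are $H_i(E'',H_j(N))$ for $j\ge1$ and zero for $j=0$. Together with its analogue for $p_2$ it yields a commutative diagram with exact rows
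$$\begin{array}{ccccccc}
H_0(E',H_2(N))&\longrightarrow&H_2(K(p_2))&\longrightarrow&H_1(E',H_1(N))&\longrightarrow&0\\[3pt]
\downarrow&&\downarrow\rlap{$\scriptstyle p_{1*}$}&&\downarrow&&\\[3pt]
H_0(E'',H_2(N))&\longrightarrow&H_2(K(f))&\longrightarrow&H_1(E'',H_1(N))&\longrightarrow&0.
\end{array}$$
The outer vertical maps are surjective because $f$ is surjective. Hence so is the middle one. This means that there is a cycle $w\in C_2(P)$ with $p_{2*}w=0$ such that $p_{1*}w$ represents~$\xi$. Let $\eta$ be the sum of $[w]$ and the image of $\delta'$ under the diagonal embedding $E'\to P$. As $p_{1*}-p_{2*}$ vanishes on chains from the diagonal, $\eta$ has both properties.
\end{Proof}

\begin{Lem}\label{Central}
Let $E''\onto E$ be a surjection of finite groups with central kernel~$A$, and assume that $H_1(E'')=0$. Then $H_3(E'')\to H_3(E)$ is surjective.
\end{Lem}

\begin{Proof}
Consider the Serre spectral sequence of the fibration $K(E'',1)\to K(E,1)\to K(A,2)$. The term $E^2_{1,2}$ vanishes because the base is simply connected, the term $E^2_{2,1}$ vanishes by assumption, and $E^2_{3,0}$ vanishes because $H_3(K(A,2),\BZ)=0$ and $R$ is flat over~$\BZ$. So only the fiber contributes in total degree~$3$.
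\end{Proof}

\begin{Proofof}{Theorem \ref{StabThm}}
As $H_2(G)$ and $H_3(G)$ are finite, we may fix the class $\delta$ of $\phi$ and the element $s\in H_3(G)$ that is to be attained.

We first construct auxiliary groups that do not depend on~$m$. By Proposition \ref{Realize} there is a surjection $\Delta_{m_0}\onto G$ over $\Gamma$ of class $\delta$ for some~$m_0$. The group $H_3(\Delta_{m_0})=0$ is the inverse limit of the finite groups $H_3(G')$ over all finite quotients $G'$ of $\Delta_{m_0}$ through which this surjection factors. We can therefore fix one such $G'$ for which $H_3(G')\to H_3(G)$ is zero. It is admissible, and the image $\delta'\in H_2(G')$ of $[\Delta_{m_0}]$ maps to~$\delta$.

Let $N$ be the kernel of $G'\onto G$, put $N_0:=[N,G']$, and consider the projection $f\colon G'\onto G'':=G'/N_0$. Then $G''$ is an admissible central extension of~$G$, so by Lemma \ref{Central} we can lift $s$ to an element $s''\in H_3(G'')$.

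We claim that $P:=G'\times_{G''}G'$ is admissible, with $\Gamma$ embedded diagonally. For any $x\in N$ the map $g\mapsto[x,g]$ induces a homomorphism $G'\to N_0/[N_0,G']$. It is trivial, because the target has order prime to $|\Gamma|$ and $G'$ is admissible. Thus $N_0=[N_0,G']$. The normal closure of $\Gamma$ in $P$ contains the diagonal copy of~$G'$, hence also $[N_0,G']\times1=N_0\times1$, and so it is all of~$P$.

By Lemma \ref{Fiber} there exists $\eta\in H_2(P)$ with $D(\eta)=d(s'')$ and $p_{2*}\eta=\delta'$. The exactness of \eqref{LES} shows that also $p_{1*}\eta=\delta'$.

\medskip
Now let $m$ be large. By Proposition \ref{Realize} there is a surjection $(\phi_1,\phi_2)\colon\Delta_m\onto P$ over $\Gamma$ of class~$\eta$. Both components lie in $S_m(G',\delta')$, so by Proposition \ref{Trans} we have $\phi_2\circ\alpha=\phi_1$ for some $\alpha\in\CA_1$. The homomorphism $\phi'':=f\circ\phi_1=f\circ\phi_2$ is then fixed by~$\alpha$. With $z$ and $y$ as in Construction~\ref{sDef}, the cycle $\phi''_*y$ lifts to the chain $\phi_{2*}y\in C_3(G')$, whose boundary is $\phi_{1*}z-\phi_{2*}z$. Therefore
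$$d\bigl(s(\alpha,\phi'')\bigr)\ =\ [\phi_{1*}z-\phi_{2*}z]\ =\ D(\eta)\ =\ d(s'').$$
By \eqref{LES} the difference $s(\alpha,\phi'')-s''$ comes from $H_3(G')$, and so it dies in $H_3(G)$. The composite $\psi$ of $\phi''$ with $G''\onto G$ thus lies in $S_m(G,\delta)$ and satisfies $\psi\circ\alpha=\psi$ and $s(\alpha,\psi)=s$.

By Proposition \ref{Trans} the given surjection is $\phi=\psi\circ\beta$ for some $\beta\in\CA_1$. Proposition \ref{sProps} (b) shows that $s(\beta^{-1}\alpha\beta,\phi)=s$, and by Lemma \ref{Adjust} the same value is attained on~$\CA_1^0$.
\end{Proofof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The probability measure}
\label{Meas}

Assume that $n\cdot|\Gamma|$ is even. Then we can fix a unit $q\in R^\times$ with
\begin{equation}\label{qDef}
(q-1)R\ =\ nR.
\end{equation}
For instance we can take the component of $q$ at $\ell$ to be $1+n$ if $\ell\mid n$, and $-1$ at all other primes $\ell\nmid|\Gamma|$, since these are odd.

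\begin{Cons}\label{Model}\rm
Choose $\alpha\in\CA_q^0$ and elements $x_i\in\Pi_m^{\gamma_i}$ for $1\le i\le u$ independently according to the Haar measures. Let $N$ be the normal subgroup of $\Delta_m$ generated by the relations
$$c_1^{-1}\alpha(c_1),\ \ldots,\ c_t^{-1}\alpha(c_t),\ x_1,\ \ldots,\ x_u.$$
It is contained in~$\Pi_m$, and $X_m:=\Pi_m/N$ is a finitely generated $\Gamma$-group. The projection $\phi\colon\Delta_m\onto X_m\rtimes\Gamma$ satisfies $\phi\circ\alpha=\phi$, and we orient $X_m$ by
$$s(\alpha,\phi)\ \in\ H_3(X_m\rtimes\Gamma,\BZ/n)\ =\ H_3(X_m,\BZ/n)^\Gamma.$$
\end{Cons}

For each $k$ the quotient $X_m^{[k]}$ of $\Pi_m$ is a locally constant function of $(\alpha,x_1,\ldots,x_u)$, and by Proposition \ref{sProps} (e) so is its orientation. By Lemma \ref{Basis} we have thus defined a random element of~$\CP$.

\begin{Thm}\label{MomentThm}
For every finite oriented $\Gamma$-group $H$ and all sufficiently large $m$ we have
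$$\BE\,|\Sur(X_m,H)|\ =\ b_H.$$
\end{Thm}

\begin{Proof}
If $H$ is not admissible, both sides vanish. So let $G:=H\rtimes\Gamma$ be admissible, and suppose first that $u=0$. Let $T(\alpha)$ be the set of surjections $\phi\colon\Delta_m\onto G$ over $\Gamma$ with $\phi\circ\alpha=\phi$ and $s(\alpha,\phi)=s_H$. Then $\Sur(X_m,H)$ consists of those $\phi\in T(\alpha)$ which are the identity on~$\Gamma$. The set $T(\alpha)$ is stable under conjugation by~$H$, and $H$ permutes the $[H:H^\Gamma]$ sections of $G\onto\Gamma$ transitively. Hence
\begin{equation}\label{SurT}
|\Sur(X_m,H)|\ =\ \frac{|T(\alpha)|}{[H:H^\Gamma]}.
\end{equation}

By \eqref{qDef} the element $\frac{1-q}{n}$ is a unit in~$R$. So there is a unique $\delta\in H_2(G,R)$ with $\frac{1-q}{n}\,\delta=B(s_H)$. It is annihilated by $n$ and hence satisfies $q\delta=\delta$. By Proposition \ref{sProps} (d) we have $T(\alpha)\subset S_m(G,\delta)$.

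Let $m$ be so large that Propositions \ref{Realize} and \ref{Trans} and Theorem \ref{StabThm} apply to~$G$. By Lemma \ref{Adjust}, two elements of $S_m(G,\delta)$ then lie in the same $\CA_1^0$-orbit if and only if they agree on~$\gamma_0$. Their value there is an $H$-conjugate of~$\gamma_0$, and all conjugates occur, because $S_m(G,\delta)$ is non-empty and stable under conjugation by~$H$. The number of orbits is therefore $[H:H^{\gamma_0}]$.

Consider an element $\phi$ of such an orbit~$O$. Since $q\delta=\delta$ and $\alpha(\gamma_0)=\gamma_0$, the surjection $\phi\circ\alpha$ lies in~$O$, and by the invariance of the Haar measure it is uniformly distributed there. So the event $\phi\circ\alpha=\phi$ has probability $1/|O|$. Conditioned on it, $\alpha$ is Haar distributed on a coset of the stabilizer of $\phi$ in~$\CA_1^0$. By Proposition \ref{sProps} (a), (e) and Theorem \ref{StabThm}, the class $s(\alpha,\phi)$ is then uniformly distributed on a coset of $H_3(G,R)/n$ in $H_3(G,\BZ/n)$. By \eqref{Bock} and Proposition \ref{sProps} (d) this coset contains~$s_H$. Summing over all $\phi$ we obtain
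$$\BE\,|T(\alpha)|\ =\ \frac{[H:H^{\gamma_0}]}{|H_3(G,R)/n|}\ =\ [H:H^{\gamma_0}]\cdot\frac{|H_2(G,R)[n]|}{|H_3(G,\BZ/n)|}.$$
As $H_1(G,R)=0$, we have $|H_2(G,R)[n]|=|H_2(G,R)/n|=|H_2(G,\BZ/n)|$. Moreover $H_k(G,\BZ/n)$ is dual to $H^k(G,\BZ/n)$. Together with \eqref{SurT} this gives the value \eqref{bH} for $u=0$.

For general~$u$, a surjection counted so far factors through $X_m$ if and only if it annihilates $x_1,\ldots,x_u$. By Proposition \ref{SZ} (b) the image of $x_i$ under an equivariant surjection $\Pi_m\onto H$ is uniformly distributed on~$H^{\gamma_i}$. By independence the expectation is thus multiplied by $\prod_{i=1}^u|H^{\gamma_i}|^{-1}$.
\end{Proof}

\begin{Thm}\label{MainThm}
Assume that $n\cdot|\Gamma|$ is even and that $\ugamma$ satisfies the assumption of Theorem~\ref{SWThm}. Then for $m\to\infty$ the laws of the random oriented $\Gamma$-groups $X_m$ converge weakly to $\nu_{\Gamma,n,\ugamma}$. For every level $\CL$ and every finite oriented $\Gamma$-group $F$ we have
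$$\lim_{m\to\infty}\Prob(X_m^\CL\cong F)\ =\ \nu_{\Gamma,n,\ugamma}\bigl(\{X\mid X^\CL\cong F\}\bigr).$$
\end{Thm}

\begin{Proof}
By Theorems \ref{MomentThm} and \ref{SWThm} the assumptions of Proposition \ref{Conv} are satisfied.
\end{Proof}

In particular the limit depends on $q$ only through~$n$, as one expects if the base field influences the distribution only through its roots of unity and its infinite places.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{$\ell$-Class towers of quadratic extensions}
\label{Quad}

Now let $|\Gamma|=2$. Consider an odd prime $\ell$ and a prime power $q$ that is not divisible by~$\ell$, and let $n$ be the largest power of $\ell$ dividing $q-1$. For a finite marked $\Gamma$-group $H$ put
$$a_H\ :=\ \frac{1}{[H:H^\Gamma]}$$
if $H$ is an admissible $\ell$-group whose marking is annihilated by~$n$, and $a_H:=0$ otherwise. From now on $\Sur$ refers to marked $\Gamma$-groups.

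Liu \cite{Liu} constructs a random $\Gamma$-quotient $Y_{q,g}$ of the pro-$\ell$ surface group of genus~$g$, on whose abelianization $\Gamma$ acts by inversion. It is marked by the image of the fundamental class, which is annihilated by $q-1$. She proves in \cite[Thm.\,1.3]{Liu} that
\begin{equation}\label{LiuMoments}
\BE\,|\Sur(Y_{q,g},H)|\ =\ a_H
\end{equation}
for each $H$ and all sufficiently large~$g$, and she conjectures that the laws of $Y_{q,g}$ converge weakly to a probability measure with these moments.

We obtain such a measure $\nu'$ from $\nu_{\Gamma,n,(1)}$ by replacing an oriented group $X$ by its maximal pro-$\ell$ quotient, marked with the image of $B(s_X)$. Indeed, for admissible $G=H\rtimes\Gamma$ the computation in the proof of Theorem \ref{MomentThm} shows that $b_H^{-1}=[H:H^\Gamma]\cdot|H_3(G,R)/n|$, and by \eqref{Bock} every marking annihilated by $n$ arises from exactly $|H_3(G,R)/n|$ orientations. It remains to see that the moments $a_H$ determine the measure even though the orientation has been forgotten.

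\medskip
So let $Y$ be any random small marked $\Gamma$-group with moments~$a_H$. Almost surely $Y$ is a pro-$\ell$-group all of whose finite $\Gamma$-quotients are admissible. Its minimal number of generators $d(Y)$ is then finite, and its Frattini quotient is $W^{d(Y)}$, where $W$ denotes $\BF_\ell$ with $\Gamma$ acting by inversion.

\begin{Prop}\label{Rank}
Let $F$ be a finite marked $\Gamma$-group with $a_F\ne0$, and put $d:=d(F)$. Then
$$\BE\bigl(|\Sur(Y,F)|\cdot 1_{d(Y)=d}\bigr)\ =\ a_F\cdot
\begin{cases}
\prod_{i\ge2}(1+\ell^{-i})^{-1}&\hbox{if $n>1$,}\\[3pt]
\prod_{i\ge d+2}(1-\ell^{-i})&\hbox{if $n=1$.}
\end{cases}$$
\end{Prop}

\begin{Proof}
For $e\ge0$ let $N_e$ be the number of equivariant surjections $Y\onto F\times W^e$ whose first component lies in $\Sur(Y,F)$. Suppose that $d(Y)=d+j$ with $j\ge0$. Surjectivity can be tested on Frattini quotients, so
$$N_e\ =\ |\Sur(Y,F)|\cdot\ell^{de}\cdot|\GL_e(\BF_\ell)|\cdot{\textstyle\binom{j}{e}_{\!\ell}},$$
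where the last factor is the number of subspaces of dimension $e$ of~$\BF_\ell^j$. The sum $\sum_e(-1)^e\ell^{e(e-1)/2}\binom{j}{e}_{\!\ell}$ is $1$ for $j=0$ and $0$ otherwise. Therefore
\begin{equation}\label{Sieve}
|\Sur(Y,F)|\cdot1_{d(Y)=d}\ =\ \sum_{e\ge0}\frac{(-1)^e\,\ell^{e(e-1)/2}}{\ell^{de}\,|\GL_e(\BF_\ell)|}\cdot N_e,
\end{equation}
and this holds trivially if $d(Y)<d$. By the K\"unneth formula we have
$$H_2(F\times W^e,R)^\Gamma\ \cong\ H_2(F,R)^\Gamma\oplus(F_{\rm ab}\otimes W^e)\oplus\Lambda^2(W^e).$$
The last two summands form an $\BF_\ell$-vector space of dimension $de+e(e-1)/2$. Summing the moments over all markings of $F\times W^e$ above that of~$F$, we find that $\BE N_e$ is equal to $a_F\,\ell^{de+e(e-1)/2-e}$ if $n>1$, and to $a_F\,\ell^{-e}$ if $n=1$. Write $|\GL_e(\BF_\ell)|=\ell^{e^2}\kappa_e$ with $\kappa_e:=\prod_{i=1}^e(1-\ell^{-i})$. Taking expectations of the terms in \eqref{Sieve} gives $a_F$ times
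$$\sum_{e\ge0}\frac{(-\ell^{-2})^e}{\kappa_e},\qquad\hbox{respectively}\qquad\sum_{e\ge0}\frac{(-\ell^{-d-2})^e\,\ell^{-e(e-1)/2}}{\kappa_e}.$$
Both series converge absolutely, so sum and expectation may be interchanged. By Euler's identities their values are the stated products.
\end{Proof}

\begin{Thm}\label{LiuThm}
For $g\to\infty$ the laws of Liu's random marked groups $Y_{q,g}$ converge weakly to the probability measure~$\nu'$, whose moments are the numbers~$a_H$.
\end{Thm}

\begin{Proof}
By \eqref{LiuMoments} and the marked version of Proposition \ref{Conv} it suffices to show that the law of $Y$ is uniquely determined. Fix $d\ge0$ and $i\ge1$, and let $\Phi^i$ denote the $i$-fold iterated Frattini subgroup. Up to isomorphism, the marked $\Gamma$-groups $Q$ with $a_Q\ne0$ and $d(Q)=d$ and $\Phi^i(Q)=1$ form a finite set~$\CQ$. For every $F\in\CQ$, Proposition \ref{Rank} gives the value of
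$$\sum_{Q\in\CQ}\Prob\bigl(Y/\Phi^i(Y)\cong Q\bigr)\cdot|\Sur(Q,F)|.$$
If $\CQ$ is ordered by cardinality, the matrix of coefficients is triangular with diagonal entries $|\Aut(F)|$. So these equations determine the law of $Y/\Phi^i(Y)$ for every~$i$. As $Y^{[k]}$ depends only on $Y/\Phi^k(Y)$, they determine the law of $Y$ by Lemma~\ref{Basis}.
\end{Proof}

\begin{Ex}\rm
Assume that $\ell\mid q-1$. Summing Proposition \ref{Rank} over the $\ell^{d(d-1)/2}$ markings of $F=W^d$ we obtain
$$\lim_{g\to\infty}\Prob\bigl(d(Y_{q,g})=d\bigr)\ =\ \frac{\ell^{d(d-3)/2}}{|\GL_d(\BF_\ell)|}\cdot\prod_{i\ge2}(1+\ell^{-i})^{-1}.$$
For $\ell=3$ and $d=0$ this is approximately $0.852$. It is the value suggested by Malle's data for the proportion of quadratic extensions of $\mathbb{Q}(\sqrt{-3})$ with class number prime to~$3$ (see \cite[\S1]{Liu}).
\end{Ex}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
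\end{document}
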